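\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,array,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A (the destination formula)}
\newtheorem*{thmB}{Theorem B (the stratified convergence principle)}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}\newcommand{\ak}{\mathfrak a}
\newcommand{\nk}{\mathfrak n}\newcommand{\pk}{\mathfrak p}
\newcommand{\qk}{\mathfrak q}\newcommand{\sk}{\mathfrak s}
\newcommand{\uk}{\mathfrak u}\newcommand{\D}{\mathscr D}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\Ad}{Ad}
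\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}

\title{Trapping Regions and Destinations on Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A divergent sequence of M\"obius transformations has a subsequence which drives all points but one to a common limit. On the flag manifolds of a real semisimple Lie group, the corresponding statement is the \emph{destination formula} of Cano, L\'opez-Flores, Seade and Shaw: the limits of $g_mx_m$ with $x_m\to x$ fill the closure of a unipotent orbit.

We give a short proof of this formula, for every Cartan type, every flag manifold and every source, from the inverse function theorem and linear algebra. A slight thickening of the unipotent orbit is a trapping region. This bounds the destination from above and also forces a fixed source to converge; the unipotent translates of its limit give the reverse inclusion. The argument dispenses with the Bruhat decomposition, the big-cell charts and the factorisation into root groups, on which the original proof rests. We obtain the dimension of the destinations and the convergence of the graphs, and then deduce the stratified convergence principle.
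\end{abstract}

%==========================================================
\section*{Introduction}
%==========================================================

The dynamics of a divergent sequence $(g_m)$ near a point $x$ is recorded by its \emph{destination}
\[
\D_{(g_m)}(x)=\{y:\ g_mx_m\to y\ \text{ for some }x_m\to x\},
\]
where both limits are taken along the whole sequence. This is the dynamical relation of Frances~\cite{Frances}, which governs proper discontinuity. Cano, L\'opez-Flores, Seade and Shaw~\cite{CLSS} computed it on all real flag manifolds and built their theory of limit sets on the answer. Our purpose is to prove their formula with much less structure theory.

\medskip
The method can be seen in low dimension. On the Riemann sphere take $g_m(u)=e^{s_m}u$ with $s_m\to+\infty$. A source $x\ne0$ enters every disc $\{|u|>R\}\cup\{\infty\}$, together with its neighbours, and never leaves it; so its destination is $\{\infty\}$. The source $0$ is fixed, and the moving sources $e^{-s_m}u$ reach all its translates $u$.

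In higher rank the two mechanisms occur at the same point. On $\R\PP^2$ the matrix $\diag(e^s,1,e^{-t})$ acts in the chart $[u:1:w]$ as the saddle
\[
(u,w)\longmapsto(e^su,\ e^{-t}w).
\]
Let $s_m,t_m\to+\infty$ at unrelated speeds, and let $x=(0,w_0)$. The strip $\{|w|<\varepsilon\}$ is mapped into itself whenever $s,t\ge0$, and one fixed matrix carries a neighbourhood of $x$ into it. Hence the destination of $x$ lies in the closure of the axis $\{w=0\}$. Conversely, the sources $(e^{-s_m}u,w_0)$ reach $(u,0)$. The axis is the orbit of the origin under the upper unipotent group. We shall see that the strip, too, can be described inside the group, without a chart.

\medskip
Let $G$ be a connected real semisimple Lie group with trivial centre and $X=G/Q$ a flag manifold. A divergent sequence has a subsequence with \emph{Cartan data} $(\Theta,k,k',b)$: a set $\Theta$ of simple roots, two compact factors and a Levi factor. The type $\Theta$ determines a split torus $A_\Theta$, a parabolic subgroup $P_\Theta=L_\Theta N_\Theta$ and its opposite $P_\Theta^-$. For $\sigma$ in the Weyl group, $O_\sigma=P^-_\Theta\sigma Q$ is a \emph{source cell}, and $d_+(\sigma)$, $d_-(\sigma)$ count, with multiplicity, the restricted roots which expand and contract $X$ at $\sigma Q$. Section~\ref{sec:setting} gives the definitions. The following is \cite[Theorem~A and Theorem~1.5]{CLSS}, together with the existence of the retraction $\rho$ which appears there.

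\begin{thmA}
Let $(g_m)$ have Cartan data $(\Theta,k,k',b)$, and let $x\in X$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item The limit $\rho(x)=\lim zx$, as $z\to\infty$ in $A_\Theta$, exists and is fixed by $A_\Theta$. The map $\rho$ is smooth on each $O_\sigma$.
\item With no further extraction,
\[
\D_{(g_m)}(x)=k\,\overline{N_\Theta\,b\,\rho(k'x)}.
\]
\item The orbit $N_\Theta\,b\,\rho(k'x)$ is an embedded cell. If $k'x\in O_\sigma$, this cell and its closure have real dimension $d_+(\sigma)$.
\item The graphs of $g_m$ have the Hausdorff limit $\{(x,y):y\in\D_{(g_m)}(x)\}$, which is closed, and $(g_m^{-1})$ has the transposed relation.
\end{enumerate}
\end{thmA}

The second theorem of~\cite{CLSS} lets the source and the sequence vary. Let $\varrho$ be an irreducible complex representation of the universal cover of $G$, with regular highest restricted weight. The projective limits of $\varrho(g_m)$ along divergent sequences form the \emph{exterior boundary}. Let $Z_\Theta$ be the subgroup of $L_\Theta$ acting by scalars on the top weight space of $A_\Theta$.

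\begin{thmB}
Let $(g_m)$ have Cartan data $(\Theta,k,k',b)$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The sequence converges to a point $\xi$ of the exterior boundary. Giving $\xi$ is equivalent to giving $\Theta$, the parabolics $\xi^+=kP_\Theta k^{-1}$ and $\xi^-=k'^{-1}P_\Theta^-k'$, and the class $[b]\in L_\Theta/Z_\Theta$, read in the frames $k,k'$.
\item Let $k'x\in N^-_\Theta\,l\sigma Q$ and $k^{-1}y\in N_\Theta\,l'\tau Q$, with $l,l'\in L_\Theta$ and $\sigma$ of minimal length in its double coset. If $B$ is the minimal parabolic and $X_\sigma=\overline{B\sigma Q}$, then
\[
\D_{(g_m)}(x)=kbl\,X_\sigma,\qquad
\D_{(g_m^{-1})}(y)=k'^{-1}b^{-1}l'\,\overline{N_\Theta^-\tau Q},
\]
of dimensions $d_+(\sigma)$ and $d_-(\tau)$.
\item The orbits $k'^{-1}O_\sigma$ of $\xi^-$ partition $X$, as do the orbits $kP_\Theta\tau Q$ of $\xi^+$. Each $k'^{-1}O_\sigma$ is a bundle of cells of dimension $d_-(\sigma)$ over the flag manifold $L_\Theta\sigma Q$ of $L_\Theta$. The destination is constant on its fibres and varies in a locally trivial family over its base.
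\item All sequences converging to $\xi$ have the same destinations. Every datum in \textup{(i)} is realised by a sequence of type $\Theta$.
\end{enumerate}
\end{thmB}

\medskip
The table places the present argument among the earlier ones.

\begin{center}\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.24\linewidth}>{\raggedright\arraybackslash}p{.35\linewidth}>{\raggedright\arraybackslash}p{.34\linewidth}@{}}
\toprule
Work & Result & Means\\\midrule
Brion \cite[Theorem~3, Proposition~10]{Brion} & Limits of graphs on flag varieties over an algebraically closed field & Wonderful compactification and Hilbert scheme\\\addlinespace
Kapovich--Leeb--Porti \cite[Proposition~6.5]{KLP} & A Bruhat inequality satisfied by every destination; it does not see $b$ & Relative position to an auxiliary flag\\\addlinespace
Stecker \cite[\S3.1]{Stecker} & Its converse for $\Theta=\Delta$ & Bruhat normal forms and conjugated unipotents\\\addlinespace
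Cano--L\'opez-Flores--Seade--Shaw \cite{CLSS,CLSS2} & Theorem~A & Bruhat decomposition for two parabolics, big-cell charts, ordered products of root groups\\\addlinespace
This paper & Theorem~A & A trapping region and the leading term of a vector\\
\bottomrule
\end{tabular}
\end{center}

The proof in \cite{CLSS}, repeated in \cite{CLSS2}, moves the source to a point $\sigma Q$, builds a unipotent chart there, and factors that chart into a non-expanded and an expanded subgroup. This preparation is the cell lemma \cite[Lemma~1.4 and \S1.14]{CLSS}. We keep from that proof the idea of placing the non-expanded factor on the left. Three changes make the preparation unnecessary:
\begin{enumerate}[label=(\alph*),nosep]
\item we factor near the identity of $G$, where the inverse function theorem suffices;
\item the set so obtained is forward invariant, so the source needs no normal form, and it is enough that its orbit accumulate at a fixed point;
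\item the resulting upper bound, applied to a source at rest, constructs $\rho$.
\end{enumerate}
The other ingredients are known. Bounding moving orbits by forward-invariant neighbourhoods belongs to Ura's theory of prolongations; see Auslander--Seibert~\cite{AS}. One-parameter flows on real flag manifolds were analysed by Duistermaat--Kolk--Varadarajan~\cite{DKV}, and through projective embeddings by Ferraiol--Patr\~ao--Seco~\cite{FPS} and Hilgert \cite[\S2.1]{Hilgert}. Perturbation by conjugated unipotents is used in \cite{Stecker} and \cite{CLSS}. The Cartan data and the passage to graphs follow \cite{CLSS}.

Sections~\ref{sec:trap} and~\ref{sec:dest} prove Theorem~A. The cells $O_\sigma$ enter there only because (a) and (c) refer to them; the dimension is computed at every point without them. Section~\ref{sec:strat} deduces Theorem~B, whose statement involves classical Bruhat theory.

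%==========================================================
\section{The setting}\label{sec:setting}
%==========================================================

\paragraph{The group and the types.}
Write $G=K\exp(\ak^+)K$, and let $\Delta$ be the set of simple restricted roots. The root spaces $\g_\lambda$ may have any dimension, and the root system need not be reduced. For $\Theta\subset\Delta$ let
\[
\ak_\Theta=\bigcap_{\alpha\in\Delta\setminus\Theta}\ker\alpha,\qquad
A_\Theta=\exp\ak_\Theta,\qquad L_\Theta=Z_G(A_\Theta).
\]
Let $\Phi_\Theta$ consist of the positive roots which do not vanish on $\ak_\Theta$, and put $\nk_\Theta=\bigoplus_{\lambda\in\Phi_\Theta}\g_\lambda$, $N_\Theta=\exp\nk_\Theta$ and $P_\Theta=L_\Theta N_\Theta$. The group $L_\Theta$ normalises $N_\Theta$. The roots $-\Phi_\Theta$ define in the same way $N^-_\Theta$ and $P_\Theta^-$, and $\pk_\Theta^-$ is the Lie algebra of $P_\Theta^-$.

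The flag manifold is $X=G/Q$, where $Q=P_\theta$ for an arbitrary $\theta\subset\Delta$. We fix a Riemannian distance on $X$ and write $\qk$ for the Lie algebra of $Q$. For $\sigma$ in the Weyl group $W=N_K(\ak)/Z_K(\ak)$ set
\[
\Sigma_\pm(\sigma)=\{\lambda\in\pm\Phi_\Theta:\ \g_\lambda\not\subset\Ad(\sigma)\qk\},
\qquad d_\pm(\sigma)=\sum_{\lambda\in\Sigma_\pm(\sigma)}\dim\g_\lambda .
\]

\paragraph{Two facts.}
Let $A_\Theta^+$ be the set of $z\in A_\Theta$ with $\beta(\log z)\ge0$ for all $\beta\in\Theta$. The notation $z\to\infty$ means that $\beta(\log z)\to+\infty$ for all $\beta\in\Theta$. Give $\g$ a Euclidean norm for which the root decomposition is orthogonal.
\begin{description}[leftmargin=2.6em,itemsep=2pt]
\item[(F1)] We have $\g=\pk^-_\Theta\oplus\nk_\Theta$. For $z\in A_\Theta^+$, $\Ad(z)$ has norm at most $1$ on $\pk^-_\Theta$. As $z\to\infty$, $\Ad(z^{-1})\to0$ on $\nk_\Theta$, so $z^{-1}nz\to1$ for every $n\in N_\Theta$.
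\item[(F2)] $X$ is compact and embeds equivariantly in $\PP(V)$, for a real representation $V$ on which $\ak$ is diagonalisable.
\end{description}
For (F1), note that on $\ak_\Theta$ each root of $\Phi_\Theta$ is a nonzero non-negative combination of $\Theta$, while every other root is a non-positive combination. For (F2), take $V=\bigwedge^{\dim\qk}\g$ and send $gQ$ to the Pl\"ucker point of $\Ad(g)\qk$; here we use the standard equalities $Q=N_G(\qk)$ and $G=KQ$ \cite[Proposition~7.83]{Knapp}.

\paragraph{The Cartan data.}
Let $g_m=k_me^{\mu_m}k'_m$ leave every compact set, with $k_m,k'_m\in K$ and $\mu_m\in\ak^+$. Pass once to a subsequence on which $k_m\to k$, $k'_m\to k'$ and every $\alpha(\mu_m)$, $\alpha\in\Delta$, has a limit in $[0,\infty]$. The type $\Theta\neq\varnothing$ collects the simple roots with infinite limit. Split $\mu_m=\nu_m+\eta_m$, where $\nu_m\in\ak_\Theta$ and $\eta_m$ is Killing-orthogonal to $\ak_\Theta$. The vector $\eta_m$ depends linearly on the numbers $\alpha(\mu_m)$ with $\alpha\notin\Theta$, so it converges. With $b_m=e^{\eta_m}$ and $z_m=e^{\nu_m}$ we obtain
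\begin{equation}\label{eq:cartan}
g_m=(k_mb_m)\,z_m\,k'_m,\qquad b_m\to b\in L_\Theta,\qquad z_m\to\infty\ \text{ in }A_\Theta.
\end{equation}

%==========================================================
\section{Trapping regions and the stratified retraction}\label{sec:trap}
%==========================================================

The set $T_\varepsilon$ in the next proof plays the part of the strip in the Introduction.

\begin{lemma}[Trapping]\label{lem:trap}
Let $x\in X$, and let $p\in\overline{A_\Theta x}$ be fixed by $A_\Theta$. If $x_m\to x$ and $z_m\to\infty$, then every accumulation point of $z_mx_m$ lies in $\overline{N_\Theta\,p}$.
\end{lemma}
\begin{proof}
For $\varepsilon>0$ put
\[
U_\varepsilon=\exp\{Y\in\pk_\Theta^-:\ |Y|<\varepsilon\},\qquad T_\varepsilon=U_\varepsilon N_\Theta\,p .
\]
Since $\g=\pk^-_\Theta\oplus\nk_\Theta$, the inverse function theorem makes $U_\varepsilon N_\Theta$ a neighbourhood of $1$ in $G$. The orbit map $g\mapsto gp$ is open, so $T_\varepsilon$ is a neighbourhood of $p$. For $z\in A_\Theta^+$, (F1) gives
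\[
zT_\varepsilon=(zU_\varepsilon z^{-1})(zN_\Theta z^{-1})\,zp\subset T_\varepsilon .
\]
Choose $a\in A_\Theta$ with $ax$ in the interior of $T_\varepsilon$. For large $m$ we have $ax_m\in T_\varepsilon$ and $z_ma^{-1}\in A_\Theta^+$, hence $z_mx_m\in T_\varepsilon$. As $X$ is compact, the elements of $U_\varepsilon$ move its points by at most some $\delta(\varepsilon)$ which tends to $0$ with $\varepsilon$. Therefore $\dist(z_mx_m,N_\Theta\,p)\to0$.
\end{proof}

A fixed point in $\overline{A_\Theta x}$ is provided by the leading term of $x$ along one ray. The lemma then shows that every way of going to infinity leads to the same point.

\begin{lemma}[The retraction]\label{lem:rho}
For every $x\in X$ the limit $\rho(x)=\lim_{z\to\infty}zx$ exists and is fixed by $A_\Theta$.
\end{lemma}
\begin{proof}
Choose $H\in\ak_\Theta$, with $\beta(H)>0$ for $\beta\in\Theta$, at which the distinct weights of $\ak_\Theta$ in $V$ take distinct values. Then $A_\Theta$ acts by scalars on each eigenspace $V_r$ of $H$. Write $V_{<r}$ and $V_{>r}$ for the sums of the eigenspaces below and above $r$, and write
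\[
x=[v+v'],\qquad 0\ne v\in V_r,\quad v'\in V_{<r}.
\]
The point $p=[v]$ is fixed by $A_\Theta$. It is the limit of $e^{tH}x$ as $t\to+\infty$, so it lies in $\overline{A_\Theta x}\subset X$. Since $A_\Theta$ acts by scalars on the eigenspaces and $\nk_\Theta$ raises the eigenvalue,
\[
A_\Theta\,x\subset\PP(\R v\oplus V_{<r}),\qquad
N_\Theta\,p\subset\PP(\R v\oplus V_{>r}).
\]
These two projective subspaces meet only at $p$. Let $z_m\to\infty$. An accumulation point of $z_mx$ lies in the first subspace, and by Lemma~\ref{lem:trap}, with $x_m=x$, also in the second. Thus $z_mx\to p$.
\end{proof}

%==========================================================
\section{The destination formula}\label{sec:dest}
%==========================================================

In \eqref{eq:cartan} the Levi factor is simply part of a convergent factor, so we allow arbitrary convergent factors. For $h,h'\in G$ define
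\[
R(\Theta,h,h')=\bigl\{(x,y)\in X\times X:\ y\in h\,\overline{N_\Theta\,\rho(h'x)}\bigr\}.
\]

\begin{theorem}\label{thm:dest}
Let $g_m=h_mz_mh'_m$, where $h_m\to h$ and $h'_m\to h'$ in $G$ and $z_m\to\infty$ in $A_\Theta$. Then
\[
\D_{(g_m)}(x)=h\,\overline{N_\Theta\,\rho(h'x)}\qquad\text{for every }x\in X.
\]
The set $R=R(\Theta,h,h')$ is closed and is the Hausdorff limit of the graphs of $g_m$.
\end{theorem}
\begin{proof}
\emph{Step 1: there are no other limits.} Suppose that $x_m\to x$ and $g_mx_m\to y$ along some subsequence. Then $h'_mx_m\to h'x$ and $z_m(h'_mx_m)\to h^{-1}y$. Lemma~\ref{lem:trap}, with $p=\rho(h'x)$, gives $(x,y)\in R$.

\emph{Step 2: every point is reached.} For $n\in N_\Theta$ put $x_m=h_m'^{-1}(z_m^{-1}nz_m)h'x$. By (F1) and Lemma~\ref{lem:rho},
\[
x_m\longrightarrow x,\qquad g_mx_m=h_m\,n\,z_mh'x\longrightarrow h\,n\,\rho(h'x).
\]
Moreover $\D_{(g_m)}(x)$ is the set of $y$ with $\dist((x,y),\graph g_m)\to0$, which is closed by the triangle inequality. It therefore contains $h\,\overline{N_\Theta\rho(h'x)}$, and the formula is proved.

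\emph{Step 3: the graphs.} By Steps~1 and~2, $R$ is the set of all subsequential limits of points of the graphs. So $R$ is closed, and by compactness each neighbourhood of $R$ contains the graphs for large $m$. The functions $\dist(\cdot,\graph g_m)$ are $1$-Lipschitz and tend to $0$ at each point of the compact set $R$, hence uniformly on $R$.
\end{proof}

It remains to describe the orbit. We keep the element $H$ chosen in Lemma~\ref{lem:rho}.

\begin{lemma}[The orbit is a cell]\label{lem:cell}
Let $p\in X$ be fixed by $A_\Theta$, and let $\sk$ be the Lie algebra of its stabiliser in $N_\Theta$. Then $N_\Theta\,p$ is an embedded cell. Both it and its closure have dimension $\dim\nk_\Theta-\dim\sk$.
\end{lemma}
\begin{proof}
The diagonalisable flow $\Ad(e^{tH})$ preserves $\sk$; let $\uk$ be an invariant complement in $\nk_\Theta$. The map $\varphi(Y)=e^Yp$, from $\uk$ to the homogeneous space $N_\Theta\,p$, is a local diffeomorphism at $0$ and satisfies
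\[
\varphi\bigl(\Ad(e^{tH})Y\bigr)=e^{tH}\varphi(Y).
\]
As $t\to-\infty$ these flows bring every point of $\uk$ to $0$ and every point of $N_\Theta\,p$ to $p$, by (F1). Hence $\varphi$ is injective, surjective and everywhere a local diffeomorphism.

Write $p=[v]$ with $v\in V_r$. The orbit lies in the affine space $\{[v+w]:w\in V_{>r}\}$, where $e^{tH}$ acts as the linear expansion $e^{t(H-r)}$. On the unit sphere of $\uk$ the map $\varphi$ stays away from the origin $p$, and a vector of large norm is reached from that sphere only after a long time. So $\varphi$ is proper as a map to this affine space, and is an embedding. It is also polynomial. Its image is thus semialgebraic, and a semialgebraic set has the same dimension as its closure \cite[Proposition~2.8.2]{BCR}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Apply Theorem~\ref{thm:dest} to \eqref{eq:cartan}, with $h=kb$ and $h'=k'$. Since $b$ normalises $N_\Theta$, this gives (b). It also gives (d), because inverting a map transposes its graph. The first assertions of (a) and (c) are Lemmas~\ref{lem:rho} and~\ref{lem:cell}.

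For $n^-\in N_\Theta^-$ we have $zn^-z^{-1}\to1$ as $z\to\infty$, and $A_\Theta$ fixes $l\sigma Q$ for $l\in L_\Theta$. Hence
\begin{equation}\label{eq:rho}
\rho(n^-l\,\sigma Q)=l\,\sigma Q .
\end{equation}
On $O_\sigma$, therefore, $\rho$ is the map of homogeneous spaces induced by the projection $P^-_\Theta\to L_\Theta$, and it is smooth. If $k'x=n^-l\sigma Q$, the orbit in (c) is the translate by $bl$ of $N_\Theta\sigma Q$. At $\sigma Q$ the algebra $\sk=\nk_\Theta\cap\Ad(\sigma)\qk$ is the sum of the $\g_\lambda$ with $\lambda\in\Phi_\Theta\setminus\Sigma_+(\sigma)$, so the dimension is $d_+(\sigma)$.
\end{proof}

\begin{remark}\label{rem:opposite}
The three lemmas and Theorem~\ref{thm:dest} use nothing about the homogeneous space $X$ beyond (F2). In particular they apply, on the same $X$, to the opposite positive system; this exchanges $N_\Theta$ with $N_\Theta^-$ and $z$ with $z^{-1}$.
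\end{remark}

\begin{example}[Projective space]
Let $\PSL(d,\K)$ act on $\PP(\K^d)$, where $\K=\R$ or $\C$. The type $\Theta$ splits $\K^d$ into coordinate blocks $E_1,E_2,\dots$, ordered by decreasing growth. If the first nonzero block component of $k'x$ is $v\in E_j$, then $\rho(k'x)=[v]$, and $N_\Theta$ adds to $v$ an arbitrary vector of the earlier blocks. The destination of $x$ is thus $k\,\PP(E_1\oplus\dots\oplus E_{j-1}\oplus\K\,bv)$.
\end{example}

%==========================================================
\section{The stratified convergence principle}\label{sec:strat}
%==========================================================

We now deduce Theorem~B, following the outline of \cite[\S\S1.12--1.13]{CLSS}. Let $B=P_\Delta$, and let $W_\Theta$ be generated by the reflections $s_\alpha$ with $\alpha\in\Delta\setminus\Theta$. In this section we use two classical results; see \cite[\S5]{BT} or \cite[\S1.2]{Warner}.
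\begin{description}[leftmargin=2.6em,itemsep=2pt]
\item[(P1)] The points $\sigma Q$, for $\sigma\in W_\Theta\backslash W/W_\theta$, represent the orbits of $P_\Theta$ on $X$, and also those of $P_\Theta^-$.
\item[(P2)] The subgroups containing $B$ are the $P_\Theta$. They are self-normalising and pairwise non-conjugate, and $s_\alpha$ has a representative in $P_\Theta$ exactly when $\alpha\notin\Theta$. The same holds for the opposite subgroups.
\end{description}

\begin{proof}[Proof of Theorem~B]
\emph{Step 1: Schubert varieties and bundles.} If $\sigma$ is minimal, $\sigma^{-1}$ takes the positive roots of $L_\Theta$ to positive roots, so
\begin{equation}\label{eq:minimal}
B\cap L_\Theta\ \text{ fixes }\ \sigma Q .
\end{equation}
As $B=N_\Theta(B\cap L_\Theta)$, we get $X_\sigma=\overline{N_\Theta\sigma Q}$, and the first formula of (ii) follows from Theorem~A and \eqref{eq:rho}. The second follows from Remark~\ref{rem:opposite}, applied to $g_m^{-1}=(k_m'^{-1}b_m^{-1})z_m^{-1}k_m^{-1}$.

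The partitions in (iii) are (P1). By \eqref{eq:rho}, $\rho:O_\sigma\to L_\Theta\sigma Q$ is an equivariant map of homogeneous spaces, hence a bundle. Its fibres $N_\Theta^-l\sigma Q$ are cells of dimension $d_-(\sigma)$, by Lemma~\ref{lem:cell} for the opposite system. The stabiliser $S$ of $\sigma Q$ in $L_\Theta$ is parabolic by \eqref{eq:minimal}, and it preserves $\overline{N_\Theta\sigma Q}$. So the translates $lX_\sigma$ form the associated bundle $L_\Theta\times^SX_\sigma$. For complex $G$ these bundles are holomorphic.

\emph{Step 2: the boundary point.} Let $\chi$ be the highest restricted weight of $\varrho$, and $\Pi_\Theta$ the projection onto the weight spaces whose weights agree with $\chi$ on $\ak_\Theta$. Every weight is $\chi$ minus a non-negative combination of $\Delta$, so $[\varrho(z)]\to[\Pi_\Theta]$ as $z\to\infty$. A sequence as in Theorem~\ref{thm:dest} therefore converges to the singular class
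\[
\xi(\Theta,h,h')=[\varrho(h)\,\Pi_\Theta\,\varrho(h')].
\]
By \eqref{eq:cartan} all boundary points have this form. For $n\in N_\Theta$, $n^-\in N_\Theta^-$ and $l,l'\in L_\Theta$,
\begin{equation}\label{eq:change}
\xi(\Theta,hnl,\,l'n^-h')=\xi(\Theta,hll',h'),\qquad
R(\Theta,hnl,\,l'n^-h')=R(\Theta,hll',h').
\end{equation}
The first identity follows by letting $z\to\infty$ in $nz=z(z^{-1}nz)$, $zn^-=(zn^-z^{-1})z$ and $zl=lz$. The second follows from $\rho(l'n^-x)=l'\rho(x)$. In both we use that $L_\Theta$ normalises $N_\Theta$.

By \eqref{eq:change}, $P_\Theta$ preserves the image of $\Pi_\Theta$ and $P^-_\Theta$ preserves its kernel. For $\alpha\in\Theta$, the reflection $s_\alpha$ exchanges the weight space of $\chi$, which lies in the image, with that of $\chi-\langle\chi,\alpha^\vee\rangle\alpha$, which lies in the kernel because $\chi$ is regular. By (P2) the two stabilisers are exactly $P_\Theta$ and $P_\Theta^-$. So $\xi=\xi(\Theta,kb,k')$ determines $\xi^+$, $\xi^-$ and $\Theta$.

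By (P2) and \eqref{eq:change}, any triple $(\Theta,h,h')$ with these two parabolics can be replaced by a triple $(\Theta,kl,k')$ with $l\in L_\Theta$, without changing its boundary point or its relation. That boundary point determines $l$ exactly modulo $Z_\Theta$. This proves (i).

\emph{Step 3: uniqueness and realisation.} The group $Z_\Theta$ preserves the weight space of $\chi$, whose stabiliser is $B$ by Step~2 for the type $\Delta$. By \eqref{eq:minimal} it fixes $\sigma Q$ for minimal $\sigma$. Being normal in $L_\Theta$, it fixes every $l\sigma Q$, hence every value of $\rho$, by (P1) and \eqref{eq:rho}. Thus $R(\Theta,kl,k')$ depends on $l$ only modulo $Z_\Theta$, and the relation is a function of $\xi$.

If an arbitrary sequence converges to $\xi$, it is divergent, and each of its subsequences has a Cartan extraction whose graphs tend to this same relation. The graphs of the whole sequence then converge to it, which determines the destinations. Finally, for any $k,k'\in K$ and $l\in L_\Theta$, the sequence $kl\,e^{mH}k'$ tends to $\xi(\Theta,kl,k')$. All its Cartan extractions have type $\Theta$, since the limit determines the type.
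\end{proof}

\section*{AI Declaration}
This text was prepared by Claude, an AI system.

\begin{thebibliography}{99}\small

\bibitem{AS} J.~Auslander and P.~Seibert, \emph{Prolongations and stability in dynamical systems}, Ann. Inst. Fourier (Grenoble) \textbf{14} (1964), no.~2, 237--267.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BT} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem{Brion} M.~Brion, \emph{Group completions via Hilbert schemes}, J. Algebraic Geom. \textbf{12} (2003), 605--626; arXiv:math/0010215.

\bibitem{CLSS} \'A.~Cano, M.~M.~L\'opez-Flores, J.~Seade and A.~Shaw, \emph{Cartan Dynamics and Limit Sets on Flag Manifolds}, arXiv:2611.17510.

\bibitem{CLSS2} \'A.~Cano, M.~M.~L\'opez-Flores, J.~Seade and A.~Shaw, \emph{Levi Dynamics and Largest Domains of Discontinuity on Flag Manifolds}, arXiv:2611.29949.

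\bibitem{DKV} J.~J.~Duistermaat, J.~A.~C.~Kolk and V.~S.~Varadarajan, \emph{Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups}, Compositio Math. \textbf{49} (1983), 309--398.

\bibitem{FPS} T.~Ferraiol, M.~Patr\~ao and L.~Seco, \emph{Jordan decomposition and dynamics on flag manifolds}, arXiv:0807.3278.

\bibitem{Frances} C.~Frances, \emph{Lorentzian Kleinian groups}, Comment. Math. Helv. \textbf{80} (2005), 883--910.

\bibitem{Hilgert} J.~Hilgert, \emph{Real and complex flag manifolds: an introduction via projective flows}, arXiv:2612.44490.

\bibitem{KLP} M.~Kapovich, B.~Leeb and J.~Porti, \emph{Dynamics on flag manifolds: domains of proper discontinuity and cocompactness}, Geom. Topol. \textbf{22} (2018), 157--234; arXiv:1306.3837.

\bibitem{Knapp} A.~W.~Knapp, \emph{Lie Groups Beyond an Introduction}, second edition, Birkh\"auser, 2002.

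\bibitem{Stecker} F.~Stecker, \emph{Balanced ideals and domains of discontinuity of Anosov representations}, arXiv:1810.11496.

\bibitem{Warner} G.~Warner, \emph{Harmonic Analysis on Semi-Simple Lie Groups I}, Springer, 1972.

\end{thebibliography}
\end{document}
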